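\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\glv}{\mathfrak{gl}_v}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
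\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\hp}{\operatorname{HP}_0}
\newcommand{\hh}{\operatorname{HH}_0}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Poisson and Hochschild traces on quiver varieties}

\bigskip
{\small
\begin{quote}
\noindent{\em Abstract.}
We compute the module of Poisson traces on the deformation of a Nakajima quiver variety, for every quiver without loops. It is canonically isomorphic to a module of covariants of the associated Kac--Moody algebra. It is free, and the degrees of its generators are given by a Kostka--Foulkes polynomial. We also show that all of these traces quantize, and we identify the traces on the quantization with intertwining operators of Verma modules. These are the answers predicted by conjectures of Etingof--Schedler and Proudfoot together with geometric Satake.
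\end{quote}
}

\section{Introduction}

A {\bf Poisson trace} on an affine Poisson variety is a linear functional on its coordinate ring that vanishes on all brackets, that is, a functional on its degree zero Poisson homology $\hp$. On a smooth affine symplectic variety, every trace is obtained by integrating against the symplectic volume form over a middle-dimensional cycle.

Now take a cone with a projective symplectic resolution, and let $\sN\to B$ be its standard deformation, whose generic fiber is smooth. Two conjectures describe how these integrals behave as the fiber degenerates. Etingof and Schedler predict that $\hp(\sN)$ is free over $\C[B]$ \cite[1.3.1]{ES3}. Proudfoot predicts which graded module it is, namely the equivariant intersection cohomology of the symplectic dual cone, and he makes a parallel prediction for the Hochschild homology of the quantization \cite[\S3]{Pr}. Freeness was proved for Slodowy slices in the nilpotent cone \cite{ES2} and for symmetric powers of Kleinian singularities \cite{ES3}. Proudfoot proved his conjecture on $\hp$ for hypertoric varieties. See \cite{ES4} for a survey.

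Here we determine the module of traces $\Hom_{\C[B]}(\hp(\sN),\C[B])$ for the quiver varieties of an arbitrary quiver without loops, whether of finite, affine or wild type. Nakajima identified the middle homology of a generic fiber with a weight space $V_\mu$ of an integrable representation $V$ of a Kac--Moody algebra \cite{N2}. Theorem \ref{main} identifies the traces on the whole family with the equivariant polynomial maps from a Borel subalgebra to $V$. It follows that the module of traces is free, with Hilbert series given by Lusztig's $q$-analogue of $\dim V_\mu$. Theorem \ref{quantum} identifies the traces on the quantization with intertwining operators between Verma modules. Both isomorphisms are given by explicit residue integrals.

These theorems stop short of the original conjectures in two respects. They concern the dual of $\hp(\sN)$, so they determine $\hp(\sN)$ only up to torsion and modifications in codimension two. Also, they describe the symplectic dual side in terms of representation theory. In finite type, Ginzburg and Riche \cite{GR} identify that description with intersection cohomology; we do not prove the corresponding identification for other quivers (Remark \ref{duality}).

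Section \ref{setup} fixes notation and Section \ref{results} states the theorems. In Sections \ref{residues} and \ref{covariants} we attach a trace and a covariant to each vector in $V_\mu$. Section \ref{numerics} bounds the orders to which these vanish along the walls in $B$. Section \ref{canonical} shows geometrically that the bounds are sharp, which proves Theorem \ref{main}. Section \ref{quantization} treats the quantization.

\section{Quiver varieties}\label{setup}

Let $Q$ be a finite quiver without loops, with vertex set $I$. Let $\fg=\fn_-\oplus\fh\oplus\fn$ be its Kac--Moody algebra, with Chevalley generators $e_i,f_i$ and invariant form normalized by $(\al_i,\al_i)=2$. Fix $v,w\in\N^I$. We identify $v$ with $\sum v_i\al_i$ and put $|v|=\sum v_i$. Let $V$ be the irreducible module whose highest weight $\Lambda$ is real and satisfies $(\Lambda,\al_i)=w_i$, and let $\one\in V$ be a highest weight vector. Put
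$$\mu:=\Lambda-v\qquad\text{and}\qquad D:=\dim V_\mu .$$
We assume that $D\neq0$, and we discard all vertices with $v_i=0$. Then $w$ is nonzero on every connected component of $Q$. Recall that $\fn$, $\fn_-$ and $V$ carry positive definite contravariant Hermitian forms \cite[11.7]{Kac}.

The group $G=\prod \operatorname{GL}(v_i)$, with Lie algebra $\glv$, acts on
$$N:=\bigoplus_{i\to j}\Hom(\C^{v_i},\C^{v_j})\oplus\bigoplus_i\Hom(\C^{w_i},\C^{v_i}).$$
The moment map on $T^*N$ is $\mm(x,y)(\si)=\langle y,\si x\rangle$. Put $B:=\C^I$ and $R:=\C[B]$. An element $\la\in B$ defines a character $\la(\si)=\sum\la_i\operatorname{tr}\si_i$ of $\glv$, and also a linear function on the root lattice with $\la(\al_i)=\la_i$. Let
$$\sN:=\operatorname{Spec}\C[\mm^{-1}(B)]^G,$$
and let $\sM\to\sN$ be the GIT quotient of $\mm^{-1}(B)$ for the product of the determinants. We give linear functions on $B$ degree $1$ and linear functions on $T^*N$ degree $\frac12$. This is half of the grading used in \cite{Pr}.

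A {\bf wall} is a primitive positive root $\al\le v$, regarded also as an element of $R$. We call $\la$ {\bf regular} if no wall vanishes on it. We use the following results of Nakajima \cite{N1,N2,N3}. The family $\sM\to B$ is smooth and topologically trivial. Its fibers are symplectic of dimension $2n$, where
$$n=(\Lambda,v)-\tfrac12(v,v).$$
They have no odd cohomology, and $\dim H^{2n}(\sM_\la)=D$. If $\la$ is regular, then $G$ acts freely on $\mm^{-1}(\la)$ and $\sM_\la=\sN_\la$. In that case $\hp(\sN_\la)\cong H^{2n}(\sM_\la)$ has dimension $D$.

Let $\mathcal D$ be the Weyl algebra of $T^*N$, and let $\hat\mm:\glv\to\mathcal D$ be the symmetrized lift of $\mm$. The {\bf quantized quiver variety} is the filtered algebra
$$A:=\Big((\mathcal D\otimes R)\big/(\mathcal D\otimes R)\{\hat\mm(\si)-\la(\si)\mid\si\in\glv\}\Big)^G .$$
The objects that we study are
$$\Tr(\sN):=\Hom_R(\hp(\sN),R)\qquad\text{and}\qquad\Tr(A):=\Hom_R(\hh(A),R).$$

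\section{Results}\label{results}

Let $\fb:=B\ltimes\fn$, where $\la$ acts on $\fg_\be$ by $\la(\be)$. Its coordinate ring is $R\otimes\Sym\fn^*$, with $\fn^*$ the graded dual. The module of {\bf covariants} is
$$\Cov:=(V\otimes\C[\fb])^{\fn}_\mu .$$
Thus a covariant is a polynomial map $p:\fb\to V$ of weight $\mu$ such that $y\cdot p(b)=\partial_{[y,b]}\,p(b)$ for all $y\in\fn$. We grade $\Cov$ by polynomial degree. The {\bf Kostka--Foulkes polynomial} $K_{\Lambda\mu}(q)$, also called Lusztig's $q$-analogue of the weight multiplicity, is the coefficient of $e^\mu$ in
$$\operatorname{ch}V\cdot\prod_{\be>0}\left(\frac{1-e^{-\be}}{1-qe^{-\be}}\right)^{\dim\fg_\be}.$$

\begin{theorem}\label{main}
Suppose that $\mu$ is dominant. There is a canonical isomorphism of $R$-modules
$$\Tr(\sN)\cong\Cov$$
which raises degrees by $|v|$. Both modules are free of rank $D$. The double dual of $\hp(\sN)$ is a free graded $R$-module whose generators have Poincar\'e polynomial $q^{|v|}K_{\Lambda\mu}(q^{-1})$.
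\end{theorem}

Let $M_\eta=U(\fn_-)\otimes R$ be the Verma module for $[\fg,\fg]$ with highest weight given by $(\eta,\al_i)=\la_i-1-\frac12(\mu,\al_i)$. The module of {\bf intertwiners} is
$$\Int:=(M_\eta\otimes V)^\fn_{\eta+\mu}.$$
Its elements are the weight-preserving homomorphisms $M_{\eta+\mu}\to M_\eta\otimes V$. It is filtered by the sum of the PBW degree and the degree in $\la$.

\begin{theorem}\label{quantum}
Suppose that $\mu$ is dominant. There is a canonical isomorphism of filtered free $R$-modules $\Tr(A)\cong\Int$, with a shift by $|v|$, whose associated graded is the isomorphism of Theorem \ref{main}. In particular, every homogeneous element of $\Tr(\sN)$ is the symbol of a trace on $A$.
\end{theorem}

Dominance is the usual normalization, since reflection functors identify any quiver variety with one for which $\mu$ is dominant, after a change of parameters. It is not used before Proposition \ref{free}.

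\begin{remark}\label{duality}
In finite type, the symplectic dual of $\sN_0$ is the transversal slice at $\mu$ to the affine Schubert variety indexed by $\Lambda$. Ginzburg and Riche \cite{GR} identify $\Cov$ with the torus-equivariant costalk of its $\IC$ sheaf, and they obtain $\Int$ by including loop rotation. The costalk is dual to the equivariant intersection cohomology of the slice. So in finite type our theorems are Proudfoot's two conjectures for the double duals of $\hp$ and $\hh$. For other quivers, the Coulomb branch is expected to take over the role of the slice \cite{BF,BFN}. Our theorems reduce the same form of his conjectures to the analogue of \cite{GR} for Coulomb branches, a statement that does not involve traces.
\end{remark}

\begin{remark}
Whenever $\hp(\sN)$ is free, it equals its double dual. Thus Theorem \ref{main} shows that the Etingof--Schedler conjecture for a given quiver variety implies its own graded refinement: $\hp(\sN_0)$ then has Poincar\'e polynomial $q^{|v|}K_{\Lambda\mu}(q^{-1})$.
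\end{remark}

\section{Residue traces}\label{residues}

In this section we construct traces by taking residues of Gaussian averages. Integrals of this shape come from physics \cite{DPY,GO}, and their residues are studied for abelian $G$ in \cite{GHRWZ}.

Let $[v]$ be a set with $v_i$ elements of {\bf color} $i$, so that the diagonal subalgebra $\ft\subset\glv$ has coordinates $\si_a$ for $a\in[v]$. We write $\al_a,w_a,\la_a,f_a$ for the data attached to the color of $a$. A function on $\ft$ is {\bf symmetric} if it is invariant under the permutations that preserve colors. Let $\Pi$ be the product of all roots of $G$, and put
$$\Phi(\si):=\frac{\Pi(\si)}{\det_N(\si)}=\pm\prod_a\si_a^{-w_a}\prod_{a<b}(\si_a-\si_b)^{(\al_a,\al_b)}.$$
This function has degree $-n-|v|$. Let $\cO$ be the algebra generated by all $1/\si_a$ and $1/(\si_a-\si_b)$.

Let $u$ be a word in the $f_i$ of weight $-v$, and let $\varphi\in\C[\ft]\cdot\cO$. For each ordering $a_1,a_2,\ldots$ of $[v]$ whose colors spell $u$, expand $e^{-\la(\si)}\Phi\varphi$ in the region $|\si_{a_1}|\gg|\si_{a_2}|\gg\cdots$ and take the coefficient of $\prod\si_a^{-1}$. We denote the average of these coefficients by $\oint_u\varphi\in R$, and we extend linearly in $u$. If $\varphi$ has degree $-d$, then $\oint_u\varphi$ has degree $n+d$. The functional $\oint_u$ kills the images of the operators
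$$\nabla_a:=\partial_a+\partial_a\log\Phi-\la_a .$$
We call $\varphi$ {\bf admissible} if $\oint_u\varphi$ depends only on the vector $u\one\in V_\mu$.

\begin{lemma}\label{FK}
Fix $\la\in B$. Then $u\one=0$ if and only if $\oint_up$ vanishes at $\la$ for every symmetric polynomial $p$.
\end{lemma}

\begin{proof}
Since $e^{-\la(\si)}$ is an invertible symmetric power series, we may take $\la=0$. The lattice vertex algebra of the root lattice acts on the sum of the Fock spaces with charges in $\Lambda+\sum\Z\al_i$. The residues of the vertex operators $X_{\pm\al_i}(z)$ give an integrable action of $\fg$ \cite{FK,Bo}. The vector $e^\Lambda$ is a highest weight vector, so it generates a copy of $V$ \cite[10.4]{Kac}. Choose the cocycle determined by the orientation of $Q$. Then the matrix coefficients of $X_{-\al_{a_1}}(\si_{a_1})X_{-\al_{a_2}}(\si_{a_2})\cdots e^\Lambda$ are the expansions of the functions $\Phi p$. Here $p$ does not depend on the ordering, and it ranges over all symmetric polynomials.
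\end{proof}

For $\si\in\operatorname{GL}(N)$, the {\bf Gaussian average} $\langle\,\cdot\,\rangle_\si$ is the unique functional on $\C[T^*N]$ that sends $1$ to $1$ and kills $\zeta f+f\,\zeta\langle y,\si x\rangle$ for every constant vector field $\zeta$. Up to a constant, $\langle f\rangle_\si/\det\si$ is the integral of $fe^{\langle y,\si x\rangle}$ over $y=\bar x$, whenever this converges. Hence it may be differentiated in $\si$ under the integral sign. If $\si$ is diagonal with eigenvalues $\chi_k$, then
\begin{equation}\label{wick}
\langle x^cy^d\rangle_\si=\delta_{cd}\prod_kc_k!\,(-\chi_k)^{-c_k}.
\end{equation}
For $F\in\C[\glv\times T^*N]^G$, let $\langle F\rangle$ be the symmetric function $\si\mapsto\langle F(\si,\cdot)\rangle_\si$ on $\ft$. It lies in $\cO$ when $F$ does not depend on $\si$.

\begin{proposition}\label{generic}
Every $\langle F\rangle$ is admissible. The formula $\tau_u(f):=\oint_u\langle f\rangle$, for $f\in\C[T^*N]^G$, defines an element of $\Tr(\sN)$ of degree $n$. For regular $\la$, the map $u\one\mapsto\tau_u$ is an isomorphism from $V_\mu$ to $\hp(\sN_\la)^*$.
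\end{proposition}

\begin{proof}
Put $W:=\mm(\si)-\la(\si)$. We claim that
\begin{equation}\label{stokes}
\oint_u\langle\dv\zeta+\zeta W\rangle=0
\end{equation}
for every invariant polynomial vector field $\zeta$ on $\glv\times T^*N$. If $\zeta$ is tangent to $T^*N$, the Gaussian average itself vanishes. If $\zeta$ is tangent to $\glv$, then $Z:=e^{-\la}\langle\zeta\rangle/\det_N$ is an invariant meromorphic vector field on $\glv$. The integrand in \eqref{stokes} is then $\Pi\cdot(\dv Z)|_\ft=\dv(\Pi Z|_\ft)$, which has no residue.

Taking $\zeta$ to be an invariant function times the Hamiltonian vector field of another, we see that $\tau_u$ kills brackets. Taking $\zeta$ to be an equivariant map $T^*N\to\glv$, we see that $\tau_u$ kills the invariants in the ideal generated by $\mm-\la$. Thus $\tau_u\in\Tr(\sN)$.

Now fix a regular $\la$. Since $d\mm$ is surjective along $\mm^{-1}(\la)$, every linear function of $\si$ has the form $\zeta W$ for a polynomial vector field $\zeta$ of degree zero in $\si$. So an invariant $F$ of degree $d>0$ in $\si$ equals $\zeta W$ for some $\zeta$ of degree $d-1$, which we may average over $G$. By \eqref{stokes} we may replace $F$ with $-\dv\zeta$, which has degree $d-1$. Hence if $\tau_u$ vanishes at $\la$, so does every $\oint_u\langle F\rangle$, and $u\one=0$ by Lemma \ref{FK}. The map $u\mapsto u\one$ has rank $D$, and $\hp(\sN_\la)^*$ has dimension $D$. Therefore the two maps have the same kernel, and the remaining assertions follow.
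\end{proof}

\section{Covariants}\label{covariants}

Suppose that $\la(\be)\ne0$ for all $0<\be\le v$. Then every $\la+x$ is conjugate to $\la$ modulo root spaces that play no role in weight $\mu$. So a solution of the covariance equations on $\la+\fn$ is determined by its value at $\la$, and this value can be any vector in $V_\mu$. Restriction to $B$ therefore identifies $\Cov$ with a submodule of rank $D$ in $V_\mu\otimes R$. A covariant is also determined by its component along $\one$, since $V$ has no other singular vectors.

We construct covariants from the weight functions of Schechtman and Varchenko \cite{SV}; their restrictions to $B$ are integrals of the kind considered in \cite{FMTV}. For $J\subset[v]$, put
$$g_J(z):=\sum\frac{f_{a_1}\cdots f_{a_k}}{(\si_{a_1}-\si_{a_2})\cdots(\si_{a_{k-1}}-\si_{a_k})(\si_{a_k}-z)},$$
where the sum is over the orderings of $J$ and $g_\emptyset=1$. This function takes values in $U(\fn_-)$. Put $\omega_J:=g_J(0)\one$, and for nonempty $J$ put $\xi_J:=-\lim_{z\to\infty}zg_J(z)$. Comparing residues in $z$ shows inductively that the coproduct of $g_J$ is $\sum_Kg_K\otimes g_{J\setminus K}$. Hence $\xi_J$ takes values in $\fn_-$. We have
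\begin{align}
(\si_a-z)\,g_J(z)&=\sum_{a\in K\subset J}\xi_K\,g_{J\setminus K}(z)\qquad(a\in J),\label{cut}\\
[e_i,g_J(z)]&=\sum_{a\in J\text{ of color }i}g_{J\setminus a}(z)\left(\frac{\al_i^\vee}{\si_a-z}-\sum_{b\in J\setminus a}\frac{(\al_a,\al_b)}{\si_a-\si_b}\right).\label{raise}
\end{align}
For \eqref{cut}, write $\si_a-z$ as a sum of consecutive denominators. For \eqref{raise}, note that inserting $a$ between neighbors $b$ and $b'$ multiplies a coefficient by $\frac1{\si_a-\si_{b'}}-\frac1{\si_a-\si_b}$, so the sum over the positions of $a$ telescopes.

For $x\in\fn$, define
$$\Omega_J(x):=\sum(x,\xi_{J_1})\cdots(x,\xi_{J_\ell})\,\omega_{J_0}.$$
The sum is over subsets $J_0\subset J$ and unordered partitions $\{J_1,\ldots,J_\ell\}$ of $J\setminus J_0$. We omit the subscript when $J=[v]$. Equation \eqref{raise}, at $z=0$ and as $z\to\infty$, gives
\begin{equation}\label{covariance}
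e_i\,\Omega-\partial_{[e_i,\la+x]}\,\Omega=-\sum_{a\text{ of color }i}\nabla_a\,\Omega_{[v]\setminus a}.
\end{equation}
Therefore $p_u:=\oint_u\Omega$ is a covariant of degree $n+|v|$. Its restriction to $B$ is $\Psi(u):=\oint_u\omega$. The isomorphism of Theorem \ref{main} will be the unique $R$-linear map that takes $\tau_u$ to $p_u$ for all $u$.

These formulas make sense for the Lie algebra attached to any symmetric matrix \cite[Ch.~1--2]{Kac}. In particular, we may give each element of $[v]$ its own color. Let $\fg'$ be the algebra with matrix $(\al_a,\al_b)_{a,b\in[v]}$, and let $V'$ be its irreducible module with highest weight $(w_a)$. A Lie polynomial in the $f_i$, with the colors of $J$, vanishes in $\fg$ if and only if the sum of its lifts to $J$ vanishes in $\fg'$. The same holds for words applied to the highest weight vectors of $V$ and $V'$. Both statements follow by induction on $|J|$, on applying the raising operators.

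Let $\cI$ be the $\C[\ft]$-module generated by the components of all tensors $\xi'_{J_1}\otimes\cdots\otimes\xi'_{J_\ell}\otimes\omega'_{J_0}$, where the $J_k$ partition $[v]$. These components span the same space as the coefficients of $\Omega'(x)$. The module $\cI$ contains $1$. By the previous paragraph it also contains the components of the same tensors formed with $\fg$.

\begin{lemma}\label{reduction}
Every element of $\cI$ is admissible, and the resulting map $\Psi:V_\mu\to V_\mu\otimes R$ has nonzero determinant.
\end{lemma}

\begin{proof}
Fix a generic $\la$ and work modulo the images of the $\nabla_a$. We claim that every element of $\cI$ is congruent to a component of $\omega'$. Let $\cI_d$ be spanned by the coefficients of $p\,\Omega'$ for polynomials $p$ of degree at most $d$. By \eqref{covariance} and integration by parts, such a $p\,\Omega'$ satisfies the covariance equations modulo $\cI_{d-1}$. Modulo $\cI_{d-1}$, its coefficients are therefore combinations of the components of its value $p\,\omega'$ at $x=0$. If $d>0$, these components lie in $\cI_{d-1}$ by \eqref{cut}. The claim follows by induction on $d$.

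Up to a constant, $\oint_u\omega'$ is the sum of the lifts of $\Psi(u)$. So if $\Psi(u)$ vanishes at $\la$, then $\oint_u$ vanishes on $\cI$ at $\la$, and $u\one=0$ by Lemma \ref{FK}. Since $\Psi$ takes values in $V_\mu$, the converse follows by counting dimensions.
\end{proof}

\begin{remark}\label{polynomial}
The first paragraph of this proof also works in the Verma module of $\fg'$, where all coefficients depend polynomially on $w$. When $w\ge v$ we have $V_\mu=U(\fn_-)_{-v}$. Thus for each polynomial $p$ there is a functional $a_p$ on $U(\fn_-)_{-v}$, rational in $\la$ and polynomial in $w$, with $\oint_up=a_p(\Psi(u))$ for all $w\ge v$.
\end{remark}

The next result is due to Brylinski and Broer in finite type \cite{Bry,Br} and to Slofstra in affine type \cite{Sl}. We use Slofstra's computation, which follows the method of \cite{FGT}, and add an argument that controls the indefinite form on $\fh$.

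\begin{proposition}\label{free}
If $\mu$ is dominant, then $H^k(\fn,V\otimes\C[\fb])_\mu=0$ for $k>0$, and $\Cov$ is free with Hilbert series $K_{\Lambda\mu}(q)/(1-q)^{|I|}$.
\end{proposition}

\begin{proof}
In weight $\mu$, the Chevalley complex is a finite complex of finitely generated graded free $R$-modules, and its Euler characteristic is the stated series. It suffices to prove that it is exact in positive degrees at $\la=0$.

Choose orthonormal root coordinates $x_b$ on $\fn$, with roots $\be_b$, and give $\Sym\fn^*$ the Fock norm. For a polynomial one-form $\theta=\sum\theta_b\,dx_b$, let $\iota_y\theta$ be its contraction with the vector field $x\mapsto[y,x]$. Put
$$\Theta(\theta):=\sum_b(\mu,\be_b)|\theta_b|^2+\sum_h(h,h)|\iota_h\theta|^2+\sum_y|\iota_y\theta|^2 .$$
Here $h$ runs over an orthogonal basis of $\fh_{\mathbb R}$ with $(h,h)=\pm1$, and $y$ runs over an orthonormal basis of $\fn$. Nakano's identity and the computation of its curvature term \cite[Propositions 4.3 and 4.4]{Sl} hold for all symmetrizable Kac--Moody algebras. They say that the quadratic form of the Laplacian, evaluated on a cochain of positive degree, is at least $\Theta(\theta)$. Here $\theta$ is the one-form, with coefficients in $V\otimes\bigwedge\fn^*$, whose components $\theta_b$ are the contractions of the cochain with the root vectors, rescaled by positive constants. It therefore suffices to show that $\Theta$ is positive definite on one-forms of weight $-\gamma$ for $\gamma\le v$.

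Consider the quadratic form on $\ft_{\mathbb R}$ given by
$$\kappa(\si):=\sum_a(\mu,\al_a)\si_a^2+\Big(\sum_a\si_a\al_a,\sum_a\si_a\al_a\Big)=\sum_aw_a\si_a^2-\sum_{a<b}(\al_a,\al_b)(\si_a-\si_b)^2 .$$
It is symmetric, so the center of $\glv$ is $\kappa$-orthogonal to the subspace where $\sum\si_a\al_a=0$. The second expression shows that $\kappa$ is positive definite on the center. The first shows that it is semidefinite on the other subspace. Thus $\kappa\ge0$, and $\kappa(\si)=0$ forces both $\sum\si_a\al_a=0$ and $(\mu,\al_a)\si_a=0$ for all $a$.

Let $\theta$ have coefficients of degree $r-1$. Regard it as an element of $(\fn^*)^{\otimes r}$, and let $\theta^j$ be the tensor with the differential in position $j$. On the component of weight $(-\gamma_1,\ldots,-\gamma_r)$, the first two terms of $\Theta$ contribute
$$\frac{(r-1)!}{r}\sum_{j,k}\big(\delta_{jk}(\mu,\gamma_j)+(\gamma_j,\gamma_k)\big)\langle\theta^j,\theta^k\rangle .$$
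Since $\sum\gamma_j\le v$, there are disjoint subsets of $[v]$ with weights $\gamma_j$. The matrix above is the Gram matrix of their indicator functions under $\kappa$. Hence $\Theta\ge0$. Moreover, if $\Theta(\theta)=0$, then $\iota_y\theta=0$ for all $y\in\fh\oplus\fn$, and $\theta_b=0$ whenever $(\mu,\be_b)>0$.

The set $Z:=\{i\mid(\mu,\al_i)=0\}$ is of finite type. If not, there is a nonzero $\varepsilon\in\N^Z$ with $(\al_i,\varepsilon)\le0$ for all $i\in I$. The equation $0=(\mu,\varepsilon)=(\Lambda,\varepsilon)-\sum v_i(\al_i,\varepsilon)$ then shows that the support of $\varepsilon$ is a union of components of $Q$ on which $w=0$, a contradiction. So the Borel subgroup of type $Z$ has a dense orbit on its nilradical. For generic $x$, the space $\fn$ is therefore spanned by $[\fh\oplus\fn,x]$ and the root spaces with $(\mu,\be)>0$. Hence $\theta=0$.
\end{proof}

\section{Numerics}\label{numerics}

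From now on $\mu$ is dominant. As in \cite{GR}, we compare lattices one wall at a time. Let $L$ be a finitely generated $R$-submodule of rank $D$ in $V_\mu\otimes\C(B)$ or in its dual. We write $\delta(L)$ for the greatest common divisor of the determinants of $D$-tuples in $L$. The dual lattice satisfies $\delta(L^\vee)=\delta(L)^{-1}$. If $L\subset L'$, then $\delta(L)/\delta(L')$ is a polynomial; if it is constant and $L$ is reflexive, then $L=L'$.

Each admissible $\varphi$ defines an element $u\mapsto\oint_u\varphi$ of $V_\mu^*\otimes R$. Let $L$ now denote the submodule generated by the functions $\langle f\rangle$ with $f\in\C[T^*N]^G$. Let $L^+$ be generated by these together with the coefficients of $\Omega$. Proposition \ref{generic} and Lemma \ref{reduction} give
\begin{equation}\label{roof}
\Tr(\sN)=L^\vee\;\supset\;(L^+)^\vee\;\overset{\Psi}{\hookrightarrow}\;\Cov .
\end{equation}
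In this section we show that the map on the right is an isomorphism.

Fix a wall $\al$, put $t:=\la(\al)$, and let $\fn_\al^\pm:=\bigoplus_{k>0}\fg_{\pm k\al}$. Choose a basis of root vectors for the orthogonal complement of $[\fn_\al^-,\fn_\al^-]$ in $\fn_\al^-$, and call its elements {\bf letters}. If $(\al,\al)\ge0$, then $\fn_\al^-$ is abelian. If $(\al,\al)<0$, it is the free Lie algebra on the letters. Let $\Sing_\nu\subset V_\nu$ be the subspace killed by $\fn_\al^+$. Then
\begin{equation}\label{levi}
V_\mu=\bigoplus_\nu U(\fn_\al^-)_{\mu-\nu}\otimes\Sing_\nu ,
\end{equation}
where the sum is over $\nu=\mu$ and those $\nu\in\mu+\N\al$ with $(\nu,\al)>0$. For the remaining $\nu$, the space $\Sing_\nu$ is killed by $\fn_\al^-$. For real $\al$ these facts follow from $(\mu,\al)\ge0$. For imaginary $\al$ see \cite[11.9 and 11.12]{Kac}.

Fix bases of the spaces $\Sing_\nu$. Given a basis vector $u\in\Sing_\nu$ and letters $y_1,\ldots,y_r$ of weights $-\be_j=-k_j\al$ adding up to $\mu-\nu$, we call the span of the vectors $y_{\pi(1)}\cdots y_{\pi(r)}u$, for $\pi\in S_r$, a {\bf block}. The space $V_\mu$ is the direct sum of its blocks. To this block we attach the number
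$$E:=\sum_j(\nu,\be_j)-\sum_{i<j}(\be_i,\be_j).$$
A basis of $\fn_\al^-$ that is homogeneous in each letter gives a PBW basis of every block. Write $\ell$ for the number of factors in a PBW monomial. Let $e_\al$ and $l_\al$ be the sums of $E$ and of $\ell$ over the resulting basis of $V_\mu$.

\begin{lemma}\label{casimir}
We have $\deg\det\Psi=\sum_\al e_\al$, and $\al^{l_\al}$ divides $\delta(\Cov)$.
\end{lemma}

\begin{proof}
Let $C_\al:=\sum f_be_b$, summed over dual bases of $\fn_\al^-$ and $\fn_\al^+$. A letter $y$ of weight $-k\al$ commutes with $\fg_{j\al}$ for $0<j<k$. By invariance of the form, $C_\al y$ and $y\big(C_\al+(k\al,\nu')\big)$ therefore agree on $V_{\nu'}$. Thus $C_\al$ acts on each block by $E$. By the Casimir identity, $\sum_\al C_\al$ acts on $V_\mu$ by $\frac12(|\Lambda+\rho|^2-|\mu+\rho|^2)=n+|v|$. This is the degree of $\Psi$, so the first claim follows by taking traces.

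For $x\in\fn_\al^+$, the element of the pro-unipotent group of $\fn_\al^+$ that conjugates $\la$ to $\la+x$ depends only on $x/t$. Call it $\gamma(x/t)$, so that $p(\la+x)=\gamma(x/t)p(\la)$ for every covariant $p$. Send $u\in V_\mu$ to the orthogonal projection of $\gamma(x)u$ onto $\bigoplus\Sing_\nu$. This defines a map
$$V_\mu\to\bigoplus_\nu\big(\Sym(\fn_\al^+)^*\big)_{\mu-\nu}\otimes\Sing_\nu ,$$
with $\nu$ as in \eqref{levi}. It is injective, because for $u\neq0$ the vectors $\gamma(x)u$ span $U(\fn_\al^+)u$, which contains a nonzero vector killed by $\fn_\al^+$. By \eqref{levi} it is bijective. Since $p$ is a polynomial, the component of $p(\la)$ in $\Sym^\ell$ is divisible by $t^\ell$.
\end{proof}

The model for a block with $(\al,\al)<0$ is hypertoric. Consider the quiver with $r$ vertices, all of dimension one, with $m_{ij}\ge1$ edges between $i$ and $j$ and framings $m_j\ge1$. Call its variables $z_1,\ldots,z_r$, and write $\cO_r$ and $\Phi_r$ in place of $\cO$ and $\Phi$. Its weight space has the $r!$ words as a basis. Let
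$$\Per:\cO_r\to\C[\la_1,\ldots,\la_r]^{\oplus r!}$$
be the collection of the corresponding residues. Let $P=\bigoplus P^d\subset\cO_r$ be the span of the components of the tensors $\xi_{J_1}\otimes\cdots\otimes\xi_{J_\ell}$, over all partitions of $\{1,\ldots,r\}$, graded by the pole order $d=r-\ell$.

\begin{lemma}\label{thin}
As a representation of $S_r$, the space $P^{r-\ell}$ is the multilinear part of $\Sym^\ell$ of the free Lie algebra. The map $\Per$ is injective, and its image is freely generated over $\C[\la_1,\ldots,\la_r]$ by the image of a basis of $P$.
\end{lemma}

\begin{proof}
There are no Serre relations in multilinear degrees, so $P^{r-\ell}$ is a quotient of the dual of the stated representation. These representations are self-dual, and their generating function is $\prod_{k<r}(1+kq)$. The space $P$ is spanned by the coefficients of the component of $\Omega$ along $\one$. A covariant is determined by that component, so $\Per(P)$ has rank $r!$ by Lemma \ref{reduction}. This proves the first claim. It also shows that $\Per(P)$ generates a free module with Hilbert series $\prod_{k<r}(1+kq)/(1-q)^r$, up to a shift.

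The image of $\Per$ contains this module, because $\partial_j+\partial_j\log\Phi_r$ preserves $\cO_r$ and induces multiplication by $\la_j$. By Terao's formula \cite{Te}, $\cO_r$ has the same Hilbert series.
\end{proof}

The freeness here is a case of \cite{Pr}, and the description of the $S_r$-action is closely related to the theorem of Pagaria \cite{Pa}.

\begin{lemma}\label{cluster}
The element $\al^{e_\al-l_\al}$ divides $\delta(L^+)$.
\end{lemma}

\begin{proof}
The module $L^+$ is generated by admissible symmetric functions $\varphi\in\cO$. Fix a block. Lift its letters to Lie polynomials in the $f_i$, and lift $u$ to a combination of words.

Residues are integrals over nested circles. The difference between the two ways of nesting two circles is homologous to the cycle on which one variable runs around a small circle centered at the other. By induction on brackets, the variables belonging to $y_j$ may be written as $\si_a=z_j+s_a$, where $z_j$ runs over a circle and the $s_a$ run over a fixed small cycle. Write $\si_a=s_a$ for the variables belonging to $u$. Expand in powers of $s$ all factors that involve a $z_j$, and integrate over $s$. Only finitely many terms contribute. We obtain a function $\varphi'\in\cO_r\otimes R$, independent of $\pi$, such that
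\begin{equation}\label{effective}
\oint_{y_{\pi(1)}\cdots y_{\pi(r)}u}\varphi\;=\;\operatorname{Res}_\pi\Big(e^{-t\sum k_jz_j}\prod_jz_j^{-(\nu,\be_j)}\prod_{i<j}(z_i-z_j)^{(\be_i,\be_j)}\,\varphi'\Big).
\end{equation}
Here $\operatorname{Res}_\pi$ is the residue in the region $|z_{\pi(1)}|\gg\cdots\gg|z_{\pi(r)}|$. The product in the middle has degree $-E$, so the result is divisible by $t^{E-r}$. If $(\al,\al)\ge0$, the block is one-dimensional and $\ell=r$, so this is the required bound.

If $(\al,\al)<0$, the product is $\pm\Phi_r$ for $m_{ij}=-(\be_i,\be_j)$ and $m_j=(\nu,\be_j)$. Let $\Gamma\subset S_r$ be the stabilizer of the tuple of letters. It fixes $\Phi_r$, since $(\al,\al)$ is even. By Lemma \ref{thin} and averaging over $\Gamma$, the functional that $\varphi$ defines on the block is an $R$-linear combination of elements of $\Per(P^\Gamma)$, evaluated at $\la_j=k_jt$. The dimension of $(P^{r-\ell})^\Gamma$ is the number of PBW monomials of length $\ell$ in the block, and the residues of its elements are divisible by $t^{E-\ell}$. Multiplying the determinants over all blocks proves the lemma.
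\end{proof}

\begin{corollary}\label{half}
The map $\Psi:(L^+)^\vee\to\Cov$ is an isomorphism. Moreover,
$$\deg\delta(\Cov)=\sum_\al l_\al\qquad\text{and}\qquad\deg\delta(L^+)=\sum_\al(e_\al-l_\al).$$
\end{corollary}

\begin{proof}
By \eqref{roof}, the product $\delta(\Cov)\,\delta(L^+)$ divides $\det\Psi$. By Lemmas \ref{casimir} and \ref{cluster}, its degree is at least $\deg\det\Psi$. So all of the inequalities are equalities, and we conclude because $(L^+)^\vee$ is reflexive.
\end{proof}

\section{The canonical isomorphism}\label{canonical}

By \eqref{roof}, Proposition \ref{free} and Corollary \ref{half}, Theorem \ref{main} follows from the next statement, which forces $L^\vee=(L^+)^\vee$.

\begin{proposition}\label{sharp}
We have $\deg\delta(L)=\sum_\al(e_\al-l_\al)$.
\end{proposition}

Put $H:=H^{2n}(\sM_0)$. Multiplying a function by the symplectic volume form and taking its class in each fiber defines the {\bf period map} $\C[\sN]\to H\otimes R$, which raises degrees by $n$. Let $L^{\rm top}$ be its image. By Proposition \ref{generic}, periods and residues differ by an invertible matrix of rational functions of degree zero. Hence $\deg\delta(L)=\deg\delta(L^{\rm top})$. The period map is surjective at regular points, so $\delta(L^{\rm top})$ is a product of powers of walls.

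Fix a wall $\al$, a generic $\la_0$ with $\la_0(\al)=0$, and a generic line through $\la_0$ with coordinate $t=\la(\al)$. Let $F_jH$ consist of those $h$ for which some element of $L^{\rm top}$ restricts to $t^jh+O(t^{j+1})$ on the line. We call this the {\bf period filtration}. The multiplicity of $\al$ in $\delta(L^{\rm top})$ is $\sum_jj\dim\gr^F_jH$.

A point $x\in\sN_{\la_0}$ is a semisimple representation $X_0\oplus X_1^{d_1}\oplus\cdots\oplus X_r^{d_r}$. Here $X_0$ contains the framing and has dimension $\Lambda-\nu$ for some $\nu$. The other $X_j$ are distinct simple representations of dimensions $\be_j\in\N\al$. The numerical data define a stratification. In a formal neighborhood of $x$, the family $\sM\to\sN$ over our line is the product of a symplectic disc and a {\bf slice}; see \cite[\S4]{CB} and \cite[\S2.1]{BL}. The slice is the analogous family for the quiver with vertices $1,\ldots,r$, with $-(\be_i,\be_j)$ edges from $i$ to $j$ for $i<j$, and with $g_j:=1-\frac12(\be_j,\be_j)$ loops at $j$, which we take to be traceless. The vertex $j$ has dimension $d_j$, framing $(\nu,\be_j)$, moment parameter $\la(\be_j)$ and stability parameter $|\be_j|$.

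Let $H_x$ be the middle cohomology of the resolved slice. These spaces form a local system $\cL_S$ on each stratum $S$. The map $\sM_{\la_0}\to\sN_{\la_0}$ is semismall, so the decomposition theorem gives
$$H=\bigoplus_S\IH^{\rm top}(\bar S,\cL_S).$$
Here ``top'' denotes the degree equal to the complex dimension, above which the intersection cohomology of an affine variety vanishes. Each $H_x$ has a period filtration of its own. We compare these filtrations using $D$-modules, in the spirit of \cite{ES1}.

\begin{lemma}\label{local}
The period filtrations of the spaces $H_x$ form a filtration of $\cL_S$ by local systems, and $F_jH=\bigoplus_S\IH^{\rm top}(\bar S,F_j\cL_S)$.
\end{lemma}

\begin{proof}
Let $U$ be an affine neighborhood of $\la_0$ in the line that contains no other irregular points. Embed $\sN|_U$ in $\mathbb A\times U$, where $\mathbb A$ is an affine space. Let $\cK$ be the direct image of the canonical right $D$-module of $\sM|_U$. By semismallness it lies in a single degree and has no $t$-torsion, and
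$$\cK_0:=\cK/t\cK=\bigoplus_S\IC(S,\cL_S).$$
Since $\sM$ is smooth over $B$, the module $\cK$ is also the relative direct image, so it is coherent over $D_{\mathbb A}\otimes\C[U]$. Let $\cK'\subset\cK$ be the submodule generated over this ring by the symplectic volume form. It equals $\cK$ away from $t=0$. The image of $\cK'\cap t^j\cK$ in $t^j\cK/t^{j+1}\cK\cong\cK_0$ is a submodule of a semisimple module. It therefore has the form $\cF_j=\bigoplus\IC(S,\cL_{S,j})$, with $\cL_{S,j}\subset\cL_S$.

Let $\Gamma_0$ denote coinvariants for the constant vector fields on $\mathbb A$, which is the degree zero part of direct image along $\mathbb A$. This functor is right exact. We have $\Gamma_0(\cK)=H\otimes\C[U]$, and the image of $\Gamma_0(\cK')$ consists of the periods. The degree $-1$ direct image of $\cK_0$ is $H^{2n-1}(\sM_{\la_0})=0$. Thus $\Gamma_0$ is exact on modules whose composition factors occur in $\cK_0$. Applying it to
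$$0\to\cK_0/\cF_j\to\cK/(\cK'+t^{j+1}\cK)\to\cK/(\cK'+t^j\cK)\to0$$
shows that $F_jH=\Gamma_0(\cF_j)=\bigoplus\IH^{\rm top}(\bar S,\cL_{S,j})$.

The definition of $\cF_j$ is local, so the fiber of $\cL_{S,j}$ at $x$ can be computed on the slice. The central fiber of the slice is a cone, and by the support condition for $\IC$ sheaves only its vertex contributes to $\IH^{\rm top}$. The formula just proved, applied to the slice, therefore identifies this fiber with $F_jH_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $Y_\nu$ be the closure of the variety of framed simple representations of dimension $\Lambda-\nu$ at the parameter $\la_0$. Let $Y_k$ be the closure of the variety of unframed simple representations of dimension $k\al$. The closure of a stratum is the image of $Y_\nu\times\prod Y_{k_j}$ under a finite map. This map is generically the quotient by the group $\Sigma$ that permutes summands of equal dimension and multiplicity. If $r>0$, the resolved slice is empty unless $(\nu,\al)>0$. We treat three cases.

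\medskip
{\em Case $(\al,\al)=2$.} There is one unframed simple representation. If it occurs $k$ times, the fiber over $x$ is the Grassmannian of $k$-planes in $\C^{(\nu,\al)}$, and $H_x$ is one-dimensional. The dimension of the fiber is the number $E-\ell$ for the block with $k$ letters. All periods on the slice have at least this degree. By the Duistermaat--Heckman theorem, the class of the symplectic form is a nonzero multiple of $t$ times an ample class, so the period of $1$ is nonzero. Thus $\cL_S$ is trivial and lies in $\gr_{E-\ell}$. The stratum contributes $\IH^{\rm top}(Y_\nu)$.

\medskip
{\em Case $(\al,\al)=0$.} The unframed simple representations have dimension $\al$. They form a smooth affine surface $Y_1$, and $\dim H^2(Y_1)=\dim\fg_\al=\dim\fg_{k\al}$ for all $k>0$ \cite{CBV,Kac}. The fiber over $x$ is a product of punctual Quot schemes. It is irreducible of dimension $\sum_j\big(d_j(\nu,\al)-1\big)$ \cite{EL}, which is half the dimension of the slice. This number is $E-\ell$ for a block with letters of weights $-d_j\al$. As before, $\cL_S$ is trivial and lies in $\gr_{E-\ell}$. The stratum contributes $\IH^{\rm top}(Y_\nu)\otimes\big(H^2(Y_1)^{\otimes r}\big)^\Sigma$.

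\medskip
{\em Case $(\al,\al)<0$.} Now every $g_j\ge2$. By Crawley-Boevey's estimate \cite[\S6]{CB}, the dimension of the fiber over $x$ is at most half the dimension of the slice plus
$$\sum_j\max\Big(g_j+\sum_sc_sc_{s+1}-g_j\sum_sc_s^2\Big),$$
where the maximum is over compositions $(c_s)$ of $d_j$. The expression in parentheses is at most $(g_j-1)(1-\sum c_s^2)$. Hence $H_x=0$ unless all $d_j=1$.

In that case the slice is the hypertoric family of Lemma \ref{thin}, restricted to the line $\la_j=k_jt$. Its central fiber has $r!$ components of dimension $E-r$ over $x$. Each consists of the representations that have a composition series with the $X_j$ in a given order. So $\cL_S$ becomes trivial when the summands are ordered, and $\Sigma$ acts by permuting the orders. Each element of $\Sigma$ lifts to a symplectic automorphism of the slice, which induces this permutation of the components and permutes the variables $z_j$ in Gaussian averages.

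By \eqref{wick}, the Gaussian averages of invariant functions on the slice fill out $\cO_r$. The points of our line with $t\neq0$ are regular for the slice. By Proposition \ref{generic}, periods and residues on this line have the same kernel, and their images have rank $r!$. Lemma \ref{thin} then identifies the module of periods with $\C[t]\otimes P$, equivariantly for $\Sigma$. Thus $\gr_{E-\ell}H_x\cong P^{r-\ell}$, and the stratum contributes
$$\IH^{\rm top}(Y_\nu)\otimes\Big(P^{r-\ell}\otimes\bigotimes_j\IH^{\rm top}(Y_{k_j})\Big)^\Sigma$$
to $\gr_{E-\ell}H$. As the $k_j$ vary, the second factors add up to $\Sym^\ell$ of the free Lie algebra on $\bigoplus_k\IH^{\rm top}(Y_k)$.

\medskip
In all cases, $H$ has a basis indexed like the PBW basis of \eqref{levi}, with each vector in $\gr_{E-\ell}$. There are only two differences. The space $\Sing_\nu$ is replaced by $\IH^{\rm top}(Y_\nu)$, and in the third case the number of letters of weight $-k\al$ is replaced by $\dim\IH^{\rm top}(Y_k)$. The same description applies with any $\nu\in\mu+\N\al$ in place of $\mu$, and in each instance the total dimension is $\dim V_\nu$. If the numbers of letters agree, it follows by downward induction on $\nu$ that $\dim\IH^{\rm top}(Y_\nu)=\dim\Sing_\nu$. The multiplicity of $\al$ in $\delta(L^{\rm top})$ is then $e_\al-l_\al$, as required.

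It remains to compare the numbers of letters when $(\al,\al)<0$. This could be extracted from \cite{DHS}, but we give a direct argument by induction on the height of $k\al$, for all $\al$ at once. Suppose that $\dim\IH^{\rm top}(Y_k)$ exceeds the number of letters by $c\in\Z$. Take $v=k\al$ and $w_i=m$ for all $i$, with $m$ large. By the inductive hypothesis and the calculation above,
$$\deg\delta(L)=\sum_{\al'}(e_{\al'}-l_{\al'})+c\,(m|v|-1)=(D+c)\,m|v|+O(1),$$
where the second equality uses Lemma \ref{casimir}. Since $L\subset L^+$, Corollary \ref{half} gives $c\ge0$.

For the reverse inequality, use Lemma \ref{FK} to choose homogeneous symmetric polynomials $p_1,\ldots,p_D$ whose residues are independent over $\C(B)$ for one large $m$. By Remark \ref{polynomial} and Lemma \ref{reduction}, they remain independent for all large $m$. Fix $d\ge\max\deg p_j$. Increasing $m$ by $d$ multiplies $\Phi$ by $\prod\si_a^{-d}$. So the functions $p_j\prod\si_a^{-d}$ also have independent residues for all large $m$, and they are symmetric polynomials in the $\si_a^{-1}$.

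Every such polynomial is a Gaussian average. Indeed, an endomorphism $T$ of $\Sym^sN$ defines a function $\langle y^s,Tx^s\rangle$, whose average is $\pm s!\operatorname{tr}(T\circ\Sym^s\si^{-1})$. By Cauchy's formula, the isotypic projections for the framing part of $N$ yield all products of Schur polynomials in the $\si_i^{-1}$ once $w\ge v$. So $L$ contains $D$ independent elements of degree $n+O(1)$. Therefore $\deg\delta(L)\le Dm|v|+O(1)$, and $c=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Quantization}\label{quantization}

To prove Theorem \ref{quantum}, we repeat Sections \ref{residues}--\ref{numerics} with trigonometric functions. No further geometry is needed. Let $\hat\Phi$ be obtained from $\Phi$ by replacing each linear factor $\chi$ with $2\sinh(\chi/2)$, and define $\widehat\oint_u$ using $\hat\Phi$. Let $\hat\cO$ be generated by all $\coth(\si_a/2)$ and $\coth((\si_a-\si_b)/2)$, and filter it by degree in these generators. If $\varphi$ has degree at most $d$, then $\widehat\oint_u\varphi$ is a polynomial of degree at most $n+d$. Its part of that degree is $\oint_u$ of the leading term of $\varphi$.

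Put $s_a:=e^{\si_a}-1$. Then $e^{-\la}\hat\Phi\,d\si$ equals $\Phi(s)\,ds$ times a symmetric power series. So a function is admissible for $\widehat\oint$ if, as a function of $s$, it is of the form $\langle F\rangle$ or is a combination of elements of $\cI$ with power series coefficients.

For $a\in\mathcal D^G$, the trace of $a\,e^{\hat\mm(\si)}$ on $\C[N]$ converges on an open subset of $\operatorname{End}(N)$ and continues meromorphically. Let $\langle a\rangle^\wedge$ be its ratio to the trace for $a=1$. This is the Gaussian average of the normally ordered symbol of $a$, with $\si$ replaced by $1-e^{-\si}\in\operatorname{End}(N)$. Its restriction to $\ft$ lies in $\hat\cO$ and has the classical leading term. On $\Hom(\C^{v_i},\C^{v_j})$, the operator $1-e^{-\si}$ is $x\mapsto e^{-\si_j}(s_jx-xs_i)$, and similarly on the framing. Hence $\langle a\rangle^\wedge$ has the form $\langle F\rangle$ in the variable $s$, and it is admissible.

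The functional $\hat\tau_u(a):=\widehat\oint_u\langle a\rangle^\wedge$ kills commutators. It descends to $A$ by the argument for \eqref{stokes}, with $G$ in place of $\glv$. The module $\gr\hh(A)$ is a quotient of $\hp(\sN)$, which is finitely generated \cite{ES1} of rank $D$. Therefore the $\hat\tau_u$ identify $V_\mu\otimes\C(B)$ with $\Tr(A)\otimes\C(B)$.

Next, using the variables $s_a$ in the weight functions, put
$$\hat\Omega:=\prod_a(1+s_a)\sum_{J\subset[v]}g_J(-1)\one_\eta\otimes\omega_{[v]\setminus J},$$
where $\one_\eta$ generates $M_\eta$. Its components lie in $\hat\cO$, and they are admissible by \eqref{cut}. We have
$$e^{-\la}\hat\Phi=\Phi(s)\prod_a(1+s_a)^{-(\eta,\al_a)},$$
so \eqref{raise} shows that $\widehat\oint_u\hat\Omega\in\Int$, as in \cite{SV}. The component of this intertwiner along $\one_\eta$ is an element $\hat\Psi(u)\in V_\mu\otimes R$ with leading term $\Psi(u)$.

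We have $\gr M_\eta=\C[\fb]$ as $\fn$-modules. By the vanishing in Proposition \ref{free}, $\Int$ is free and $\gr\Int=\Cov$. Taking the component along $\one_\eta$ therefore embeds $\Int$ in $V_\mu\otimes R$, with $\deg\delta(\Int)=\sum l_\al$. Define $\hat L\subset\hat L^+$ as before, using the functions $\langle a\rangle^\wedge$ and the components of $\hat\Omega$.

\begin{lemma}\label{qcluster}
For each wall $\al$, a polynomial of degree $e_\al-l_\al$ in $t=\la(\al)$ divides $\delta(\hat L^+)$.
\end{lemma}

\begin{proof}
Equation \eqref{effective} holds in trigonometric form, with the same proof. Again we work one block at a time.

Suppose that $(\al,\al)<0$. The relations in $\cO_r$ are generated by the three-term partial fraction identities \cite{PS}. These deform to the addition formula for $\coth$, so $\gr\hat\cO_r=\cO_r$. By Lemma \ref{thin} and induction on degree, an $S_r$-equivariant lift of $P$ generates $\hat\cO_r$ under the operators $\partial_j+\partial_j\log\hat\Phi_r$. So the functionals on the block are combinations of the residues of the lift of $P^\Gamma$. The determinant of these residues is a polynomial in $t$. Its leading term is the classical determinant, which has degree $\sum(E-\ell)$ and is nonzero because $L^+$ has rank $D$.

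Suppose that $(\al,\al)\ge0$, and put $m:=(\mu,\al)$. For $J\subset\{1,\ldots,r\}$, put $k_J:=\sum_{j\in J}k_j$. When the $z_j$ with $j\in J$ move together towards $\pm\infty$, the product of hyperbolic sines decays exponentially at the rate
$$c_J:=\tfrac12k_J\big(m+k_J(\al,\al)\big)>0 .$$
For small $|\operatorname{Re}t|$, we may therefore stretch the nested circles to nested pairs of horizontal lines. Translating $z_j$ by $-2\pi i$ multiplies the integrand by $\epsilon_j:=e^{2\pi ik_j(t+m/2)}$. Let $\mathcal J$ be the integral over $r$ distinct horizontal lines in the strip $0<\operatorname{Im}z<2\pi$. We claim that $\mathcal J$ does not depend on the order of the lines, so that the residue is a constant times
$$\mathcal J\cdot\prod_j(\epsilon_j-1).$$
We prove this by induction on $r$, allowing the $y_j$ to be iterated brackets of the lifts of letters. Exchanging two adjacent lines changes $\mathcal J$ by the integral in which $y_i$ and $y_j$ are replaced by $[y_i,y_j]$. This bracket is zero in $\fg$, so the corresponding residue vanishes by admissibility. By the inductive hypothesis, that integral vanishes too.

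Cut the domain of $\mathcal J$ into cones according to the order of $0$ and the $\operatorname{Re}z_j$. On each cone, the integrand is an exponential times a smooth function of the quantities $e^{-\text{gap}}\in[0,1]$, where the gaps are the differences between consecutive numbers. Integration by parts continues the integral meromorphically. Its poles are no worse than those of $\prod\Gamma(c_J+k_Jt)\prod\Gamma(c_{J'}-k_{J'}t)$, where $J$ and $J'$ each run over a chain of subsets.

If $(\al,\al)=0$, there are no poles with $|t|<m/2$. The product $\prod(\epsilon_j-1)$ has $\sum(k_jm-1)=E-\ell$ zeros in that range. If $(\al,\al)=2$, then all $k_j=1$, and a chain has at most one subset of each size. At $t\in\frac m2+\Z$, the residue thus vanishes to order at least $\#\{1\le j\le r:|t|<\frac m2+j\}$. These orders add up to $\sum_j(m+2j-1)=r(m+r)=E-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quantum}]
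We have $\deg\det\hat\Psi=\sum e_\al$ and $\deg\delta(\Int)=\sum l_\al$. By Lemma \ref{qcluster}, the proof of Corollary \ref{half} shows that $\hat\Psi:(\hat L^+)^\vee\to\Int$ is an isomorphism and that $\deg\delta(\hat L^+)=\sum(e_\al-l_\al)$.

Every nonzero determinant of homogeneous generators of $L$ is the leading term of a determinant of elements of $\hat L$. So the leading term of $\delta(\hat L)$ divides $\delta(L)$. By Proposition \ref{sharp}, we get $\deg\delta(\hat L)\le\deg\delta(\hat L^+)$, and hence $\Tr(A)=\hat L^\vee=(\hat L^+)^\vee$. The leading terms of $\hat\tau_u$ and $\hat\Psi(u)$ are $\tau_u$ and $\Psi(u)$. Since $\gr\Int=\Cov$, the associated graded of our isomorphism is that of Theorem \ref{main}.
\end{proof}

\begin{remark}
Neither isomorphism comes from the identity map of $V_\mu$. Along a wall, a basis vector of the trace lattice has a pole of order $E-\ell$, while the corresponding covariant has a zero of order $\ell$. The operator $\Psi$ supplies the difference $E$ along all walls at once, and Corollary \ref{half} shows that $\det\Psi$ is a nonzero multiple of $\prod\al^{e_\al}$. A polynomial matrix of degree $n+|v|$ can do this because the Casimir operators of the walls add up to the Casimir operator of $\fg$.
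\end{remark}

\end{document}
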